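\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\x{{\bf x}}
\DeclareMathOperator{\cub}{cub}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Nonassociativity up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of associative triples of a quasigroup depends on the labelling of
its multiplication table. This dependence can be removed by averaging or by
minimizing. Averaging gives the number of cuboctahedra, which is
$(4+o(1))n^4$ for a random Latin square of order~$n$. We prove that for all
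large $n$ there is a Latin square with at most $(4-c)n^4$ cuboctahedra, where
$c>0$ is a constant. This answers a question of Kwan, Sah, Sawhney and Simkin.
For the minimum, we prove that the least number of associative triples in an
isotope of an abelian group $G$ of order $n$ is $n^{3+o(1)}/m(G)^2$, where
$m(G)$ is the size of a largest tricolored sum-free set in $G$. It is
$n^{1+o(1)}$ for cyclic groups and $n^{1.1634\ldots+o(1)}$ for elementary
abelian $2$-groups, and it always grows faster than~$n$.
\end{abstract}

\section{Two measures of nonassociativity}

Let $Q(*)$ be a quasigroup of order $n$, so that its multiplication table $L$
is a Latin square. Write $a(Q)$ for the number of {\em associative triples},
that is, solutions of $(x*y)*z=x*(y*z)$. Always $a(Q)\ge n$, and $Q$ is
{\em maximally nonassociative} if equality holds. Gro\v sek and Hor\'ak
\cite{GH}, motivated by hash functions, conjectured that equality is impossible
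for $n>1$. Dr\'apal and Lison\v ek \cite{DL} obtained infinitely many
counterexamples from nearfields. Lison\v ek \cite{Li} and Dr\'apal and Wanless
\cite{DW} then used quadratic characters of finite fields to reach a much wider
range of orders.

Two Latin squares are {\em isotopic} if they differ by permutations of rows,
columns and symbols. The number $a(Q)$ changes under isotopy. We ask how
nonassociative the table itself can be, and there are two ways to make this
precise.

The first is to average. A {\em cuboctahedron} in $L$ is a choice of rows
$r_1,r_2,r_1',r_2'$ and columns $c_1,c_2,c_1',c_2'$, not necessarily distinct,
with $L(r_i,c_j)=L(r_i',c_j')$ for all $i,j$. Let $\cub(L)$ be their number.
The cuboctahedra with given $r_1$ and $c_1'$ correspond to the associative
triples of the loop isotope with identity row $r_1$ and identity column $c_1'$.
So $\cub(L)/n^2$ is the average of $a$ over the principal loop isotopes. Gowers
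and Long \cite{GL} studied this measure near its maximum $\cub(L)=n^5$, which
is attained by groups. At the other end the following is known.

\begin{theorem}\cite[Section~1.3]{KSSS}
Every Latin square of order $n$ has at least $(3-o(1))n^4$ cuboctahedra, and
almost every one has $(4+o(1))n^4$.
\end{theorem}

Kwan, Sah, Sawhney and Simkin asked there whether any Latin squares have
$(4-\Omega(1))n^4$ cuboctahedra, that is, whether one can be less associative
than random. We show that such squares exist for all large orders
(Theorem~\ref{thm-cub}).

The second way is to minimize. For a finite abelian group $G$ of order $n$, let
$u(G)$ be the minimum of $a(Q)$ over the quasigroups $Q$ isotopic to $G$.
Associative triples in group isotopes were studied by Dr\'apal and Kepka
\cite{DK}. Dr\'apal and Valent \cite{DV} showed that orthomorphisms give
isotopes with $n^2$ associative triples, and that asymptotically $u(G)>3n$. We
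know of no earlier construction with $o(n^2)$ associative triples and no
earlier superlinear lower bound. We determine $u(G)$ up to a factor $n^{o(1)}$
for every abelian group, in terms of the parameter behind the cap set problem
(Theorem~\ref{thm-main}). In particular the table of $\Z_n$, which has the
largest possible number of cuboctahedra, can be relabelled so that it has only
$n^{1+o(1)}$ associative triples.

\subsection{Prescribed substructures}

The constructions of \cite{DL,Li,DW} prescribe an automorphism group. We
prescribe instead an extremal substructure, and complete it at random.

For cuboctahedra the substructure is a set of rows that are close to the affine
maps $y\mapsto xy+x^2$ of a prime field. These maps form a Sidon set in the
affine group, of the kind that comes from a projective plane (compare
\cite{EM}). Two lines meet at most once, so these rows span very few
cuboctahedra. We prove that a random completion keeps the saving. The use of
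permanent bounds together with high moments in that step follows
\cite{MW,HMS,KSSS}.

For group isotopes the substructure is a tricolored sum-free set. We realize it
as the set of displacements of two permutations, apart from an exceptional part
that does not interact with the rest.

\section{Constructions}

\subsection{A rectangle with few cuboctahedra}

We regard a partial Latin square $T$ of order $n$ as a set of {\em entries}
$(x,y,z)$, giving a row, a column and a symbol. Let $T_x$ be the $0/1$ matrix
with $T_x(y,z)=1$ exactly when $(x,y,z)\in T$.

\begin{definition}
A {\em circuit} on a quadruple of rows $\x=(x_1,x_2,x_3,x_4)$ is a sequence of
entries
\[
(x_1,y,z),\quad (x_2,y',z),\quad (x_3,y',z'),\quad (x_4,y,z').
\]
Their number is $f(\x)=\tr(T_{x_1}T_{x_2}^\top T_{x_3}T_{x_4}^\top)$. The
quadruple is {\em proper} if cyclically consecutive rows are distinct. A
{\em good pair} is an ordered pair of circuits on the same proper quadruple
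with no common entry. Let $g(T)$ be the number of good pairs.
\end{definition}

A cuboctahedron is an ordered pair of circuits on the same quadruple, so
$\cub(T)=\sum_\x f(\x)^2$. On a given quadruple, a circuit is determined by the
entry in any one position. The eight entries of a good pair are distinct.

\begin{lemma}
\label{lem-cub}
Let $T$ be a partial Latin square of order $n$.\\
(i) $\sum_{\x\ {\rm proper}}f(\x)(f(\x)-1)\le g(T)+O(n^3)$ and
$\cub(T)\le 3n^4+g(T)+O(n^3)$.\\
(ii) $\cub(T)\le |T|^2n$.\\
(iii) If $T$ is the disjoint union of $T'$ and $T''$, then
$\cub(T)^{1/8}\le\cub(T')^{1/8}+\cub(T'')^{1/8}$.
\end{lemma}
\begin{proof}
(i) Distinct circuits on a proper quadruple can share an entry only in opposite
positions, which forces $x_1=x_3$ or $x_2=x_4$. Such quadruples carry at most
$2n^3$ circuits, and each meets at most four others on its quadruple. This gives
the first bound. An improper quadruple carries a circuit only if
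$x_1=x_2$, $x_3=x_4$ or $x_2=x_3$, $x_4=x_1$, so improper quadruples contribute
at most $2n^4$ to $\cub(T)$. Finally $\sum f(\x)\le n^4$, since
$x_1,x_2,x_3,y$ determine a circuit.

(ii) The first and third entries determine a circuit and its quadruple, and
$f(\x)\le n$.

(iii) This is a standard Gowers-type inequality. For partial Latin squares
$T^1,\ldots,T^4$ put $M_i=\sum_x T^i_x\otimes T^i_x$. By H\"older's inequality
for Schatten norms,
\[
\sum_\x\tr(T^1_{x_1}T^{2\top}_{x_2}T^3_{x_3}T^{4\top}_{x_4})^2
=\tr(M_1M_2^\top M_3M_4^\top)\le\prod_i\|M_i\|_4=\prod_i\cub(T^i)^{1/4}.
\]
Expand $\cub(T)$ into $2^8$ terms according to which entries lie in $T'$, and
apply Cauchy--Schwarz and this bound to each term.
\end{proof}

\begin{proposition}
\label{prop-seed}
Let $\delta=10^{-4}$ and $k=\lfloor\delta n\rfloor$. For large $n$ there is a
$k\times n$ Latin rectangle $R$ with $g(R)\le 0.43\,k^4$.
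\end{proposition}
\begin{proof}
Choose a prime $p\le n$ with $n-p=o(n)$. Index both columns and symbols by an
$n$-set $\Omega\supseteq\F_p$, and the rows by $1,\ldots,k\in\F_p$. Define
permutations of $\Omega$ by
\[
\pi_x(y)=x(x+y)\quad(y\in\F_p),\qquad \pi_x(y)=y\quad(y\notin\F_p).
\]
Let $Y_0=(\Omega\setminus\F_p)\cup\{-1,\ldots,-2k\}$ and $b=|Y_0|\le 3k$. Call
$(x,y,\pi_x(y))$ an {\em algebraic} entry if $y\notin Y_0$. For $y\in\F_p$ and
$x\ne x'$ we have $\pi_x(y)=\pi_{x'}(y)$ only when $y=-x-x'$. So the algebraic
entries form a partial Latin square.

A proper quadruple carries at most one circuit of algebraic entries. Indeed,
two circuits would force the affine maps $\pi_{x_2}^{-1}\pi_{x_1}$ and
$\pi_{x_3}^{-1}\pi_{x_4}$ of $\F_p$ to coincide. The first is
$y\mapsto ty+x_2(t^2-1)$ with $t=x_1/x_2\ne\pm1$. It determines $x_2$, so we
would have $x_2=x_3$.

We fill the columns $Y_0$ in steps, one for each row $x$ and each $y\in Y_0$.
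In step $(x,y)$ we choose $y'\notin Y_0$, delete the algebraic entry in cell
$(x,y')$, and insert the two {\em random} entries
\[
(x,y,\pi_x(y')),\qquad (x,y',\pi_x(y)),
\]
which we call {\em twins}. The choice is uniform subject to two conditions.
First, $y'$ has not been chosen before in row $x$. Second, neither new
column--symbol pair has the form $(v,\pi_{x'}(v))$ or belongs to an earlier
random entry. At most $2b+4k\le n/2$ elements of $\Omega$ are excluded, so each
outcome has conditional probability at most $2/n$. The result $R$ is a Latin
rectangle.

No circuit on a proper quadruple contains twins. They would be in opposite
positions, and then an entry outside row $x$ would use the pair
$(y',\pi_x(y'))$, which is impossible.

Let $P_x$ be the matrix of all algebraic entries of row $x$. Put $N_x(y,z)=2/n$
if exactly one of $y$ and $\pi_x^{-1}(z)$ lies in $Y_0$, and $N_x(y,z)=0$
otherwise. Give $(x,y,z)$ the weight $(P_x+N_x)(y,z)$. The probability that a
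given set of entries lies in $R$ and contains no twins is at most the product
of the weights.

The matrices $P_x+N_x$ have row and column sums at most $2$. If a nonnegative
matrix $V$ has row and column sums at most $8$, then
$\tr(N_xV)\le(2/n)\cdot16b\le96\delta$. So on any quadruple, the total weight
of the possible circuits that contain a random entry is at most
$\gamma=384\delta$.

Fix a proper quadruple. The expected number of good pairs without twins is at
most $2\gamma+\gamma^2$, because there is at most one algebraic circuit. If a
good pair contains twins, its first circuit contains a random entry. Given that
circuit, there are at most eight possibilities for the second. So such pairs
contribute at most $8\gamma$. Hence
$\E\,g(R)\le(10\gamma+\gamma^2)k^4<0.43\,k^4$.
\end{proof}

\subsection{Isotopes from sum-free families}

All groups below are abelian.

\begin{definition}
A {\em sum-free family} (or tricolored sum-free set) in $G$ is a list of
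triples $(a_i,b_i,c_i)\in G^3$ such that $a_i+b_j+c_l=0$ if and only if
$i=j=l$. For finite $G$, let $m(G)$ be the largest size of such a family.
\end{definition}

In a sum-free family the $a_i$ are distinct, and so are the $b_i$ and the
$c_i$. Every isotope of $G$ is isomorphic to one of the form
$x*y=\alpha(x)+\beta(y)$, with permutations $\alpha,\beta$ of $G$. Put
\[
A(y)=\alpha(y)-y,\qquad B(y)=y-\beta(y),\qquad C(y)=\beta(y)-\alpha(y).
\]
A reformulation of the following kind is used in \cite{DV}.

\begin{lemma}
\label{lem-ABC}
$a(Q)$ is the number of $(u,v,w)\in G^3$ with $A(u)+B(v)+C(w)=0$.
\end{lemma}
\begin{proof}
The map $(x,y,z)\mapsto(u,v,w)=(x*y,\,y*z,\,y)$ is a bijection. We have
$(x*y)*z=\alpha(u)+v-\alpha(w)$ and $x*(y*z)=u-\beta(w)+\beta(v)$. Subtract.
\end{proof}

\begin{example}
Take a sum-free family of size $m$ in $K$ and a map
$\lambda:K\to\{1,\ldots,m\}$. On $G=K^t$ let $\alpha$ and $\beta$ fix the first
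coordinate, and for $j\ge2$ put
\[
\alpha(y)_j=y_j+a_{\lambda(y_{j-1})},\qquad
\beta(y)_j=y_j-b_{\lambda(y_{j-1})}.
\]
By Lemma~\ref{lem-ABC},
$a(Q)=|K|^3\bigl(\sum_i|\lambda^{-1}(i)|^3\bigr)^{t-1}$. The family
$(x,x,-2x)$, $x\in\{0,1,3\}$, in $\Z_7$ thus gives an explicit isotope of
$\Z_7^t$ with $343\cdot43^{t-1}=O(n^{1.94})$ associative triples.
\end{example}

To handle every group with only a constant loss we need the following result.

\begin{theorem}\cite{AKS}
\label{thm-aks}
Consider a $4$-uniform $D$-regular hypergraph on $v$ vertices in which any two
edges share at most one vertex. It has a matching that misses
$O(vD^{-1/3})$ vertices.
\end{theorem}

\begin{theorem}
\label{thm-realize}
There is an absolute constant $C_0$ such that $u(G)\le C_0n^3/m(G)^2$ for every
abelian group $G$ of order $n$.
\end{theorem}
\begin{proof}
Since $u(G)\le n^3$, we may assume that $m(G)$ is large. Take three copies
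$G_0,G_1,G_2$ of $G$. A pair $(\alpha,\beta)$ is the same thing as a partition
of their union into $n$ triples $(y,\alpha(y),\beta(y))$. The {\em value} of a
triple $(y,y',y'')$ is $(y'-y,\,y-y'',\,y''-y')$.

{\em Step 1: normalization.} We choose a homomorphism $\varphi$ and an integer
$r<100$.

In Case~I, $n$ has a divisor $r$ that is $4$ or an odd prime below $100$. Let
$\varphi$ map $G$ onto a group $\Gamma$ of order $r$. Otherwise we are in
Case~II, and $n$ has a prime divisor $p>100$. Let $r=45$, and let $\varphi$ map
$G$ onto the subgroup of order $p$ of $\R/\Z$.

Take a largest sum-free family. Pass to a subfamily by the pigeonhole
principle, and translate it. We obtain a sum-free family of size $m\le n/4$,
with $m=\Omega(m(G))$, such that $\varphi(a_i)=\varphi(b_i)=0$ in Case~I, and
$\varphi(a_i)$, $\varphi(b_i)$ are within $1/r$ of $0$ in Case~II.

{\em Step 2: almost all triples.} Call $(y,\,y+a_i,\,y-b_i)$ an {\em ordinary}
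triple of index $i$. Its value is $(a_i,b_i,c_i)$. Ordinary triples of the same
index are disjoint, and any two share at most one vertex.

List the $nm$ ordinary triples index by index, and cut the list into $n$ blocks
of length $m$. We can arrange that each block consists of disjoint triples.
Indeed, an unfinished block meets fewer than $3m$ of the $n\ge4m$ triples of
the next index, so we may finish it with others. Add one new vertex for each
block, and adjoin it to all triples of that block.

Theorem~\ref{thm-aks} applies with $D=m$. It gives a set $\mathcal M$ of
disjoint ordinary triples that leaves $N=O(nm^{-1/3})$ {\em holes} in each
$G_j$. Each block is used at most once, so each index is used at most $n/m+2$
times.

{\em Step 3: the holes.} Group the holes into $N$ triples. For each of them we
remove $r-1$ members of $\mathcal M$, and rearrange these $r$ {\em sources}
into $r$ {\em exceptional} triples, which form a {\em gadget}.

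In Case~I each member of $\mathcal M$ lies in one fibre of $\varphi$, so we can
group the holes within fibres. Fix $s,t\in\Gamma$ with $s$, $t$, $s+t$ all
nonzero. For a hole triple, take one member of $\mathcal M$ from each of the
other $r-1$ fibres. For each $h\in\Gamma$, form a new triple from the vertices
of $G_0,G_1,G_2$ that lie over $h$, $h+s$, $h-t$ respectively. The image of its
value under $\varphi$ is $(s,t,-s-t)$.

In Case~II group the holes arbitrarily. For $j=1,\ldots,44$ take a member $e_j$
of $\mathcal M$ whose first vertex has image in $[j/r,(j+1)/r)$. For $i=0,1,2$
choose $h_i\in\{0,\ldots,44\}$ with $h_i\equiv i\pmod3$ such that the hole in
$G_i$ has image within $2/r$ of $h_i/r$. Give this hole position $h_i$. Give the
vertex of $e_j$ in $G_i$ position $j-1$ if $j\le h_i$, and position $j$
otherwise. A vertex in position $h$ then has image within $3/r$ of $h/r$. For
each $h\in\Z_{45}$, form a new triple from the vertices of $G_0,G_1,G_2$ in
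positions $h$, $h+15$, $h+30$. Each component of its value has image within
$6/r$ of $1/3$.

In both cases the following hold.
\begin{itemize}
\item[(a)] The vertices of an exceptional triple come from three different
sources.
\item[(b)] If one or two of $u,v,w$ start exceptional triples and the others
start ordinary ones, then $A(u)+B(v)+C(w)\ne0$.
\end{it�emize}
In Case~II, the congruences on the $h_i$ keep the three holes in different
triples, which gives (a). For (b), the image of the sum is within $14/45<1/3$
of $1/3$ or $2/3$.

Make the selections from $\mathcal M$ one at a time, each uniformly among the
eligible members not yet used. There are always at least
$n/(2r)-2N\ge n/(4r)$ of these.

{\em Step 4: counting.} We use Lemma~\ref{lem-ABC}. A solution made of three
ordinary triples has three equal indices. So there are at most $m(n/m+2)^3$
such solutions. By (b), every other solution is made of three exceptional
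triples. At most $Nr^3$ of these lie in a single gadget.

Fix three places for exceptional triples, not all in the same gadget. One of
them is alone in its gadget. By (a), its term in the equation involves a
randomly selected member of $\mathcal M$ that occurs just once in the equation.
Suppose the equation involves $j\le6$ selections. Then at most $n^{j-1}$ of
their joint outcomes satisfy it, and each outcome has probability at most
$(4r/n)^j$. So the equation holds with probability $O(1/n)$. Therefore
\[
\E\,a(Q)=O(n^3/m^2+N+N^3/n)=O(n^3/m^2+n^2/m)=O(n^3/m^2).\qedhere
\]
\end{proof}

\section{Applying the permanent bounds}

We use the bounds of Bregman and of Egorychev and Falikman.

\begin{theorem}\cite[Chapters 11 and 12]{vLW}
\label{thm-perm}
An $r$-regular bipartite graph with $n$ vertices on each side has at least
$n!(r/n)^n$ and at most $(r!)^{n/r}$ perfect matchings.
\end{theorem}

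The ratio of the two bounds is at most $\exp(n(1+\log r)/r)$. Hence, as observed
in \cite{MW}, for two Latin rectangles with $n$ columns and equally many rows,
the numbers of completions differ by a factor at most $\exp(O(n\log^2n))$.

Throughout this section fix $0<\delta\le1/10$ and $\sigma\ge0$. Let
$k=\lfloor\delta n\rfloor$, and let $R$ be a $k\times n$ Latin rectangle with
$g(R)\le\sigma k^4$. Its rows form the set $X_1$, and the $d=n-k$ missing rows
form the set $X_2$. Let $J$ be the all-ones matrix and put
$H=J-\sum_{x\in X_1}R_x$. We also view $H$ as a $d$-regular bipartite graph
between columns and symbols. Put $W_x=R_x$ for $x\in X_1$ and $W_x=H/d$ for
$x\in X_2$, and define
\[
\tau(\x)=\tr(W_{x_1}W_{x_2}^\top W_{x_3}W_{x_4}^\top),\qquad
\Sigma=\sum_{\x\notin X_1^4}\tau(\x)^2 .
\]

\begin{lemma}
\label{lem-trace}
$\Sigma\le n^4-k^4+\bigl((n/d)^4-1\bigr)g(R)+o(n^4)$.
\end{lemma}
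\begin{proof}
Put $E_x=W_x-J/n$ and $E=\sum_{x\in X_1}E_x$. The $W_x$ are doubly stochastic,
so $\tau(\x)-1=\tr(E_{x_1}E_{x_2}^\top E_{x_3}E_{x_4}^\top)$. Moreover
$E_x=-E/d$ for $x\in X_2$.

Let $\Lambda:\R^{X_1}\to\R^{X_1\cup X_2}$ extend a vector $v$ by the constant
$-\sum_x v_x/d$. Then $\tau-1=\Lambda^{\otimes4}F$, where $F=f-1$ on $X_1^4$.
The map $\Lambda$ has squared norm $n/d$, and every vector in its image has sum
zero. Since $\sum F=\tr((EE^\top)^2)\ge0$, we get
\begin{equation}
\label{eq-linear}
\sum_{\x\notin X_1^4}(\tau(\x)-1)=-\sum F\le0 .
\end{equation}

Write $F=F_0+nF_1+nF_2$, where $F_1$ is the indicator of $x_1=x_2$, $x_3=x_4$,
and $F_2$ is the indicator of $x_2=x_3$, $x_4=x_1$. Improper quadruples
contribute $O(n^3)$ to $\|F_0\|^2$ and to $\sum F$. On proper ones use
$(f-1)^2=f(f-1)-F$. Together with $\sum F\ge0$ and Lemma~\ref{lem-cub}(i), this
gives $\|F_0\|^2\le g(R)+O(n^3)$. As $\Lambda^{\otimes4}F_0$ agrees with $F_0$
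on $X_1^4$, its part outside $X_1^4$ has squared norm at most
$((n/d)^4-1)\|F_0\|^2$.

Next, $\Lambda^{\otimes4}F_1=\Lambda\Lambda^\top\otimes\Lambda\Lambda^\top$.
The matrix $\Lambda\Lambda^\top$ is the identity on $X_1\times X_1$, and its
other entries are $O(1/n)$. So the part of $n\Lambda^{\otimes4}F_1$ outside
$X_1^4$ has norm $O(n^{3/2})$, and the same holds for $F_2$. Thus
\[
\sum_{\x\notin X_1^4}(\tau(\x)-1)^2\le\bigl((n/d)^4-1\bigr)g(R)+O(n^{7/2}).
\]
Now expand $\tau^2=1+2(\tau-1)+(\tau-1)^2$ and use (\ref{eq-linear}).
\end{proof}

\begin{lemma}
\label{lem-switch}
For each $\eta>0$ there is $0<\eps<1/2$ such that the following holds for large
$n$. Let $H'$ be obtained from $H$ by deleting at most $\eps n$ edges at each
vertex. Let $M_0$ be a set of at most $2\eps n$ edges that lies in a perfect
matching of $H'$, and let $M$ be uniform among all such matchings. Then
$\Pr(e\in M)\le(1+\eta)/d$ for every edge $e\notin M_0$.
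\end{lemma}
\begin{proof}
View a perfect matching $M$ as a map from columns to symbols. Form a digraph on
the columns, with $y\to y'$ when $(y,M(y'))\in H$. Its adjacency matrix is
$(d/n)J+V$. Here $V$ has zero row and column sums, entries at most $1$ in
absolute value, and absolute row sums at most $2k$. So the number of walks of
length $t$ between any two given vertices differs from $d^t/n$ by at most
$(2k)^{t-1}$. Given $\theta>0$, we can therefore fix $t$ so that the relative
error is at most $\theta$ for both lengths $t$ and $t+1$.

Let $e=(y_0,z_0)$. We may assume that $e$ is disjoint from the edges of $M_0$.
For $M\ni e$ consider the closed walks $y_0\to y_1\to\cdots\to y_t\to y_0$. At
most $O_t(\eps n^t+n^{t-1})$ of them repeat a vertex, meet a column of $M_0$,
or use an edge outside $H'$. For each of the others put $M'(y_i)=M(y_{i+1})$,
with indices modulo $t+1$, and put $M'=M$ elsewhere. Then $M'$ is a perfect
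matching of $H'$ that contains $M_0$ and avoids $e$.

Conversely, $M'$ determines $y_t$ by $M'(y_t)=z_0$. The sequence
$y_t\to\cdots\to y_1\to y_0$ is a walk in the digraph of $M'$, and it
determines $M$. Double counting gives
\[
\Pr(e\in M)\le
\frac{(1+\theta)d^t/n}{(1-\theta)d^{t+1}/n-O_t(\eps n^t+n^{t-1})}.
\]
Choose $\theta$ small, and then $\eps$ small.
\end{proof}

\begin{theorem}
\label{thm-complete}
The rectangle $R$ can be completed to a Latin square $L$ with
\[
g(L)\le\Bigl(1-\delta^4+\frac{\sigma\delta^4}{(1-\delta)^4}+o(1)\Bigr)n^4 .
\]
\end{theorem}
\begin{proof}
Fix $\eta>0$ and take $\eps$ from Lemma~\ref{lem-switch}. Put
$s=\lfloor\eps n\rfloor$, $\ell=\lceil n^{1.1}\rceil$ and
\[
\mu=g(R)+(1+\eta)^8\Sigma+\eta n^4 .
\]
Let $U$ be an $s$-subset of $X_2$. Let $g_U$ count the good pairs whose rows
lie in $X_1\cup U$, giving a pair the weight $(d/s)^j$ when $j$ positions of its
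quadruple are in $U$. Let $R'$ be a uniformly random Latin rectangle that
extends $R$ by the rows $U$. We claim that for large $n$,
\begin{equation}
\label{eq-cond}
\E\bigl(g_U(R')\mid S\subseteq R'\bigr)\le\mu
\end{equation}
for every set $S$ of at most $8\ell$ entries with $\Pr(S\subseteq R')>0$.

Call a row of $U$ {\em heavy} if it contains more than $\eps n$ entries of $S$.
Let $T''$ consist of the entries of $R'\setminus R$ that lie in $S$ or in a
heavy row, and let $T'=R'\setminus T''$. Then $|T''|=O(n^{1.1})$, so
$\cub(T'')=O(n^{3.2})$ by Lemma~\ref{lem-cub}(ii).

Condition on $S\subseteq R'$. For a row of $U$ that is not heavy,
Lemma~\ref{lem-switch} applies after further conditioning on all the other rows
and on up to seven more entries of this row. So any $j\le8$ distinct entries
with rows in $U$ lie in $T'$ with probability at most $((1+\eta)/d)^j$. The
probability is zero unless all their column--symbol pairs are edges of $H$.
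Summing over good pairs gives
\[
\E\,g_U(T')\le g(R)+(1+\eta)^8\Sigma .
\]
In particular $\E\cub(T')=O(n^4)$, by Lemmas \ref{lem-cub}(i)
and~\ref{lem-trace}. By Lemma~\ref{lem-cub}(iii),
\[
g_U(R')-g_U(T')\le(d/s)^4\bigl(\cub(R')-\cub(T')\bigr)
=O\bigl(\cub(T')^{7/8}n^{0.4}+n^{3.2}\bigr).
\]
By Jensen's inequality the right-hand side has expectation $O(n^{3.9})$. This
proves (\ref{eq-cond}).

Expand $g_U(R')^\ell$ as a sum over $\ell$-tuples of possible good pairs, and
apply (\ref{eq-cond}) repeatedly. This gives $\E\,g_U(R')^\ell\le\mu^\ell$, and
so
\[
\Pr\bigl(g_U(R')>(1+\eta)\mu\bigr)\le(1+\eta)^{-\ell}.
\]
Now let $L$ be a uniformly random completion of $R$. By the remark after
Theorem~\ref{thm-perm}, the law of its rows $X_1\cup U$ is at most
$\exp(O(n\log^2n))$ times the law of $R'$. There are at most $2^n$ sets $U$.
Hence some completion $L$ satisfies $g_U(L)\le(1+\eta)\mu$ for all $U$ at once.

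A good pair with $j$ positions in $X_2$ has all its rows in $X_1\cup U$ for at
least a fraction $(1-o(1))(s/d)^j$ of the sets $U$. Averaging over $U$ gives
$g(L)\le(1+\eta+o(1))\mu$. Since $\eta$ was arbitrary, Lemma~\ref{lem-trace}
finishes the proof.
\end{proof}

\section{Applying the bounds on sum-free families}

Taking products of families, and applying the pigeonhole principle to the
$K'$-components of $a_i$ and $b_i$, we get
\begin{equation}
\label{eq-prod}
m(K)\,m(K')\le m(K\times K')\le|K'|^2m(K).
\end{equation}
So $\Theta(G)=\lim_t m(G^t)^{1/t}$ exists, and $\Theta(G)\ge m(G)$. For an
integer $q\ge2$ put
\[
\theta_q=\min_{\rho>0}\,(1+\rho+\cdots+\rho^{q-1})\rho^{-(q-1)/3}.
\]
We need the following known results.

\begin{theorem}
\label{thm-known}
(i) \cite{Gr} $m(G)=o(|G|)$ as $|G|\to\infty$.\\
(ii) \cite{Be} $m(\Z_n)\ge n\exp(-O(\sqrt{\log n}))$.\\
(iii) \cite{BCC,KSS,Pe} For a fixed prime power $q$ we have
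$\theta_q^te^{-O(\sqrt t)}\le m(\Z_q^t)\le3\theta_q^t$. In particular
$\Theta(\Z_q)=\theta_q$.\\
(iv) \cite[Section~4]{BCC} The ratio $\theta_q/q$ decreases to
$0.8414\ldots$
\end{theorem}

Part (i) is an immediate consequence of Green's removal lemma. For (ii), take
the triples $(x,x,-2x)$ with $x$ in a progression-free subset of $[1,n/3)$.

The next proof uses two familiar devices: random sampling, as in \cite{FL}, and
symmetrization over cyclic shifts, as in the theory of matrix multiplication.

\begin{proposition}
\label{prop-lower}
If $|G|=n$, then $u(G)\ge n^2/(4m(G))$ and $u(G)\ge n^3/\Theta(G)^2$.
\end{proposition}
\begin{proof}
Let $Q$ be an isotope of $G$, with $A,B,C$ as in Lemma~\ref{lem-ABC}. Keep each
$y\in G$ independently with probability $p=n/(2a(Q))$. Then delete one element
from each surviving solution $(u,v,w)$ that is not constant. The remaining
triples $(A(y),B(y),C(y))$ form a sum-free family. Its expected size is at
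least $np-a(Q)p^2=n^2/(4a(Q))$. This proves the first bound.

For the second, put $\rho=a(Q)/n^3$, and regard $A,B,C$ as random variables on
the uniform probability space $G$. Define
\[
P(y)=\Pr(A=A(y))\Pr(B=B(y))\Pr(C=C(y)),\qquad h=-\E\log P .
\]
The probability that $(A,B,C)$ equals its value at $y$ is at most $P(y)^{1/3}$.
Count only those solutions for which $(A(u),B(v),C(w))$ is a value of
$(A,B,C)$. This gives $\rho\ge\E P^{2/3}\ge e^{-2h/3}$.

Form a random zero-sum triple $(a,b,c)$ in $G^{3t}$. Its coordinates are
independent, and consist of $t$ copies of each of $(A,B,C)$, $(B,C,A)$ and
$(C,A,B)$. Fix $\eps>0$. Call the outcome {\em typical} if each of $a,b,c$
takes a value whose probability is at most $e^{\eps t}\rho^{3t/2}$. Since
$e^{-h}\le\rho^{3/2}$, the law of large numbers shows that the outcome is
typical with probability $1-o(1)$ as $t\to\infty$.

Take $s=\lceil e^{-2\eps t}\rho^{-3t/2}\rceil$ independent samples
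$(a_i,b_i,c_i)$. Delete the $i$th sample if it is not typical, if it agrees
with another sample in one of the three components, or if $a_i+b_j+c_l=0$ for
some $j,l$ with $i,j,l$ distinct. The probability of deletion is at most
\[
o(1)+3(s-1)e^{\eps t}\rho^{3t/2}+(s-1)^2\rho^{3t}=o(1).
\]
The remaining samples form a sum-free family, so $m(G^{3t})\ge(1-o(1))s$. Let
$t\to\infty$ and then $\eps\to0$ to get $\Theta(G)\ge\rho^{-1/2}$.
\end{proof}

To match this with Theorem~\ref{thm-realize}, we show that passing to powers
gains little, uniformly in the group.

\begin{proposition}
\label{prop-theta}
$\Theta(G)\le m(G)\,n^{o(1)}$ as $n=|G|\to\infty$.
\end{proposition}
\begin{proof}
Write $G\sim_\lambda G'$ if $\lambda^{-1}\le m(K\times G)/m(K\times G')\le\lambda$
for every finite group $K$. In that case $m(G)/m(G')$ and
$\Theta(G)/\Theta(G')$ both lie in $[\lambda^{-1},\lambda]$.

Let $M$ be even. We first show that
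\begin{align*}
m(K\times\Z_M^s)&\le4^s\,m(K\times\Z_N)&&\text{if }M^s\le N,\\
m(K\times\Z_N)&\le4^s\,m(K\times\Z_M^s)&&\text{if }N\le M^s.
\end{align*}
Map $\Z^s$ to $\Z_M^s$ by reduction, and to $\Z_N$ by
$(d_j)\mapsto\sum_{j=0}^{s-1}d_jM^j$. Take a sum-free family in the group on the
left. Lift $a_i$ and $b_i$ to $K\times[0,M)^s$, and put $c_i=-a_i-b_i$. The
lifted family is sum-free in $K\times\Z^s$. Keep a fraction at least $4^{-s}$ of
it so that, in each integer coordinate, all $a_i$ lie in one half of $[0,M)$,
and so do all $b_i$. Then the integer coordinates of every $a_i+b_j+c_l$ are
less than $M$ in absolute value. No nonzero such element maps to zero in the
group on the right. This proves both inequalities.

Together with (\ref{eq-prod}), they give $\Z_N\sim_\lambda\Z_M^s$ with
$\lambda=4^{s+1}M^2$ whenever $M^s\le N<M^{s+1}$. Fix $\eps>0$. Choose $M$ and
then $N_0\ge M$ so large that $\lambda\le N^\eps$ for all $N>N_0$. Write $G$ as
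a product of cyclic groups, and replace each factor of order greater than $N_0$
in this way. We obtain
\[
G\sim_{n^\eps}G'=\prod_{q=2}^{N_0}\Z_q^{e_q},\qquad |G'|\le n.
\]

Put $t=\lceil\eps\log n/\log(N_0!)\rceil$ and
$K_0=\prod_q\Z_q^{\lfloor e_q/t\rfloor}$. Then $G'\cong K_0^t\times G''$ with
$|G''|\le(N_0!)^{t-1}\le n^\eps$. By (\ref{eq-prod}),
$G\sim_{n^{3\eps}}K_0^t$. The order of $K_0$ is at most $n^{1/t}$, which is
bounded in terms of $\eps$. So $K_0$ belongs to a finite list of groups, while
$t\to\infty$. For large $n$ it follows that
\[
m(K_0^t)\ge e^{-t}\Theta(K_0)^t\ge n^{-\eps}\Theta(K_0^t).
\]
Hence $\Theta(G)\le m(G)n^{7\eps}$.
\end{proof}

\section{Main Results}

\begin{theorem}
\label{thm-cub}
For every sufficiently large $n$ there is a Latin square of order $n$ with at
most $(4-10^{-17})n^4$ cuboctahedra.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm-complete} to the rectangle of
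Proposition~\ref{prop-seed}, with $\delta=10^{-4}$ and $\sigma=0.43$. For large
$n$ it gives $g(L)\le(1-\delta^4/2)n^4$. Now use Lemma~\ref{lem-cub}(i).
\end{proof}

\begin{theorem}
\label{thm-main}
Let $G$ be an abelian group of order $n$. As $n\to\infty$, the least number of
associative triples in a quasigroup isotopic to $G$ is
\[
u(G)=\frac{n^{3+o(1)}}{m(G)^2}.
\]
Moreover, the following hold.\\
(i) $u(G)/n\to\infty$.\\
(ii) $u(\Z_n)\le n\exp(O(\sqrt{\log n}))$.\\
(iii) For a fixed prime power $q$,
\[
(q^3/\theta_q^2)^t\le u(\Z_q^t)\le(q^3/\theta_q^2)^t\,e^{O(\sqrt t)}.
\]
(iv) $u(G)\le n^{\kappa+o(1)}$, where $\kappa=13/3-2\log_23=1.1634\ldots$ The
exponent is best possible, since $u(G)\ge n^\kappa$ for $G=\Z_2^t$.
\end{theorem}
\begin{proof}
The formula follows from Theorem~\ref{thm-realize} and Propositions
\ref{prop-lower} and~\ref{prop-theta}. Parts (i), (ii) and (iii) follow from
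Theorem~\ref{thm-realize}, Proposition~\ref{prop-lower} and the corresponding
parts of Theorem~\ref{thm-known}.

For (iv), note that $\theta_2=3/2^{2/3}=2^\xi$, where
$\xi=0.9182\ldots$ and $\kappa=3-2\xi$. So the lower bound is part of (iii). By
(\ref{eq-prod}), $\Theta(G)$ is at least the product of the numbers $\theta_q$
over the cyclic factors $\Z_q$ of prime power order. By
Proposition~\ref{prop-theta} it therefore suffices to show that
$\theta_q\ge q^\xi$.

The function that defines $\theta_{rs}$ factors, giving
$\theta_{rs}\ge\theta_r\theta_s$. So we may assume that $q$ is an odd prime. For
$q\ge11$, Theorem~\ref{thm-known}(iv) gives $\theta_q>0.84q>q^\xi$. For the
remaining primes, apply the weighted AM--GM inequality to $\sum_j\rho^j$ with
weights proportional to $q-j$. This gives $\theta_3>2.749$, $\theta_5>4.43$ and
$\theta_7>6.1$, whereas $3^\xi<2.743$, $5^\xi<4.39$ and $7^\xi<5.98$.
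\end{proof}

We have not optimized the constant in Theorem~\ref{thm-cub}, and we do not know
whether $(3+o(1))n^4$ cuboctahedra can be attained. The analogue of
Theorem~\ref{thm-main} for nonabelian groups also remains open.

\end{document}
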